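\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\hm}{\mathrm{hom}}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the nonlinear Strassen law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Parekh gives Strassen's law for any continuous function of finitely many Banach-valued Gaussian chaoses, under a scaling that comes from a mixing linear action on the noise. We give a short proof of this theorem in full generality. The normalization in the law is an Ornstein--Uhlenbeck operator. The upper bound is therefore a special case of a statement about all square-integrable functionals, and it is enough to check that statement for bounded Lipschitz functions of finitely many coordinates. The lower bound follows from the same statement and Slepian's inequality, and the passage to a continuous parameter is deterministic.
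\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Strassen \cite{Str64} showed that Brownian paths, rescaled diffusively and divided by $\sqrt{2\log\log}$, cluster exactly at the unit ball of the Cameron--Martin space. Analogous results are known for general Gaussian processes \cite{Arc95}, for diffusions \cite{Bal86}, and for multiple Wiener integrals \cite{MO86,GK93}; see \cite{Mol26} for recent work on weighted sums. With singular SPDEs in mind, Parekh \cite{Par23} proved an abstract version which allows several chaoses at once, arbitrary separable Banach norms, and a continuous nonlinear map. The purpose of this note is to give a simpler proof of his theorem.

We begin with the setting. Let $(X,H,\mu)$ be an abstract Wiener space, so that $\mu$ is a centered Gaussian measure on a separable Banach space $X$, with Cameron--Martin space $H$. Write $B(H)$ for the closed unit ball of $H$. For $h\in H$, the Gaussian variable on $(X,\mu)$ associated with $h$ is denoted by $\langle x,h\rangle$. A \emph{measure-preserving a.e.\ linear map} is a Borel map $R:X\to X$ which preserves $\mu$ and is linear on a Borel linear subspace of full measure. Such a map restricts to a bounded operator on $H$ with $RR^*=I$ (see Lemma \ref{linear}).

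A Borel map $T$ from $X$ to a separable Banach space $Y$ is a \emph{chaos of order $k$} if $\phi\circ T$ lies in the $k$th homogeneous Wiener chaos $\mathcal H^k\subset L^2(\mu)$ for every $\phi\in Y^*$. We will see that then $T\in L^2(\mu;Y)$. For any $F\in L^2(\mu;Y)$, chaos or not, we put
\[
F_\hm(h):=\int_X F(x+h)\,\mu(dx),\qquad h\in H.
\]
Finally, a \emph{strongly continuous semigroup} $(Q_\e)_{\e\in(0,1]}$ on $Y$ is a family of bounded linear operators with $Q_\e Q_\delta=Q_{\e\delta}$ and $Q_\e y\to y$ as $\e\uparrow1$, for each $y\in Y$.

\begin{thm}[{\cite[Theorem 1.3]{Par23}}]\label{main}
Let $(R_\e)_{\e\in(0,1]}$ be measure-preserving a.e.\ linear maps on $(X,H,\mu)$ which satisfy at least one of the following conditions.
\begin{itemize}
\item[(a)] $\langle R_\e h,g\rangle\to0$ as $\e\to0$, for all $h,g\in H$.
\item[(b)] For some $\theta\in(0,1)$ the map $R_\theta$ is strongly mixing, that is, $\langle R_\theta^n h,g\rangle\to0$ as $n\to\infty$, for all $h,g\in H$.
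\end{itemize}
For $1\le i\le m$, let $T^i:X\to Y_i$ be a chaos of order $k_i$, and let $(Q^i_\e)$ be a strongly continuous semigroup on $Y_i$ such that $T^i\circ R_\e=Q^i_\e\circ T^i$ a.e.\ for each $\e\in(0,1]$. Write
\[
Y:=Y_1\times\dots\times Y_m,\quad T:=(T^i)_{i\le m},\quad Q_\e y:=(Q^i_\e y_i)_{i\le m},\quad D_\delta y:=(\delta^{k_i}y_i)_{i\le m}.
\]
Let $\mathcal M\subset Y$ be a closed set with $\mu(D_\delta T\in\mathcal M)=1$ for every $\delta>0$.

Then $K:=T_\hm(B(H))$ is a compact subset of $\mathcal M$. For $\mu$-a.e.\ $x$, the path
\[
\gamma(\e):=D_{(2\log\log(1/\e))^{-1/2}}\,Q_\e T(x),\qquad 0<\e<1/e,
\]
lies in $\mathcal M$, and for every continuous map $\Phi$ from $\mathcal M$ to a Banach space $Z$, the set of cluster points of $\Phi(\gamma(\e))$ as $\e\to0$ is $\Phi(K)$.
\end{thm}

In \cite{Par23} the hypothesis is stated as (a) and used in the form (b). Since $(R_\e)$ need not be a semigroup, these conditions differ: involutions can tend weakly to zero. We treat both. The short Lemma \ref{minimal} is needed only for (a).

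The proof in \cite{Par23} approximates each chaos by finite-rank chaoses. It uses the tail bounds of \cite{AG93} for Banach-valued chaos, Banach-valued martingale convergence, the uniform convergence of homogeneous forms from \cite{HW15}, and Hermite expansions of the approximants. The lower bound goes through a multidimensional limit theorem and the density of the sphere in the ball. The upper bound is a separate argument involving ergodicity, and a further tail estimate controls the path between integer times.

We also use finite-dimensional approximation, but we do not ask the approximants to be chaoses. What makes this possible is that $D_aT=U_aT$, where
\[
U_aF(x):=\int_X F\big(ax+\sqrt{1-a^2}\,y\big)\,\mu(dy),\qquad 0<a<1,
\]
is the Ornstein--Uhlenbeck operator. If $F$ is bounded and Lipschitz, $a$ is small and $ax$ is near $h$, then $U_aF(x)$ is visibly near $F_\hm(h)$. Hypercontractivity and density carry the resulting upper bound over to every $F\in L^2(\mu;Y)$; this is Proposition \ref{upper}. Applied to $T$ together with one linear functional, the same proposition reduces the lower bound to a statement about real Gaussian variables. The continuous parameter needs no further estimate, because $Q_\e K\subset K$. Apart from elementary facts, the proof uses only the Cameron--Martin theorem, Mehler's formula, and the scalar inequalities of Nelson and Slepian, all of which are stated below.

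Several of the ideas are borrowed. The closest precedent for our method is the work of Qian and Xu \cite{QX09} on large deviations of Brownian martingales. They use the Ornstein--Uhlenbeck semigroup as the small-noise scaling of an $L^2$ functional, and hypercontractivity to control approximation errors. Their approximants are finite sums of multiple integrals, which they treat by rough path theory. The map $F\mapsto F_\hm$ is the $S$-transform of white noise analysis, and for a chaos it is the skeleton appearing in \cite{Led90,HW15}. The integrability argument in Lemma \ref{chaos} is standard; see \cite{Bor84,AG93}. Lemma \ref{slepian} is a classical type of result \cite{Pic67,Arc95}, and its proof is the comparison suggested in \cite{Par23}. Reaching a point of the sphere by maximizing one linear functional goes back to \cite{Fin71,Kue76} and is also used in \cite{Par23}. That sparse subsequences have smaller cluster sets is familiar from \cite{Gut86}.

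\medskip
\noindent\textbf{Organization.} Section \ref{proof} contains the proof: first the upper bound, then the lower bound in discrete time, and last the continuous parameter and the map $\Phi$. Appendix \ref{app} verifies the standard properties of measure-preserving linear maps.

\medskip
\noindent\textbf{Notation and Conventions.} We write $\|\cdot\|_p$ for the norm of $L^p(\mu)$ or $L^p(\mu;Y)$, and $|\cdot|$ for the Euclidean norm. Products of Banach spaces carry the sum norm. Throughout,
\[
a_n:=(2\log n)^{-1/2}\in(0,1),\qquad n\ge2.
\]

\section{Proof of the main theorem}\label{proof}

We use the following textbook facts.

\smallskip
\emph{Cameron--Martin} \cite[Section 2.4]{Bog98}. The translate of $\mu$ by $h\in X$ is absolutely continuous with respect to $\mu$ exactly when $h\in H$. Its density is then $\exp(\langle x,h\rangle-\frac12\|h\|_H^2)$. In particular $F_\hm$ depends only on the a.e.\ class of $F$, the function $F=\langle\cdot,g\rangle$ has $F_\hm(h)=\langle h,g\rangle$, and by Cauchy--Schwarz
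\begin{equation}\label{cm}
\|F_\hm(h)\|_Y\le e^{\|h\|_H^2/2}\,\|F\|_2 .
\end{equation}

\emph{Mehler and Nelson} \cite{Nel73}, \cite[Section 1.4]{Nua06}. For $0<a<1$ and real-valued $f$,
\begin{equation}\label{nelson}
U_af=a^kf\quad\text{if }f\in\mathcal H^k,\qquad\qquad \|U_af\|_{1+a^{-2}}\le\|f\|_2\quad\text{if }f\in L^2(\mu).
\end{equation}

\emph{Slepian} \cite{Sle62}. If $(g_j)$ and $(g_j')$ are centered Gaussian vectors with unit variances and $\E g_ig_j\le\E g_i'g_j'$ for all $i,j$, then $\P(\max g_j\le u)\le\P(\max g_j'\le u)$ for all $u\in\R$.

\subsection{An upper bound for arbitrary functionals}

\begin{prop}\label{upper}
Let $Y$ be a separable Banach space and $F\in L^2(\mu;Y)$.
\begin{enumerate}
\item If $h_n\to h$ weakly in $H$, then $F_\hm(h_n)\to F_\hm(h)$ in norm. In particular $F_\hm(B(H))$ is compact.
\item If $\xi_2,\xi_3,\dots$ each have law $\mu$, with any joint distribution, then
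\[
\dist\big(U_{a_n}F(\xi_n),\,F_\hm(B(H))\big)\to0\qquad\text{a.s.}
\]
\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that $F=f\circ\pi$, where $f:\R^d\to Y$ is bounded and $L$-Lipschitz, and the components of $\pi:X\to\R^d$ are elements of $X^*$ which are orthonormal in $L^2(\mu)$. Then $F_\hm(h)$ is a Lipschitz function of $\pi h$, which gives (1). Comparing the integrands that define $U_aF$ and $F_\hm$, and using $1-\sqrt{1-a^2}\le a^2$, we get
\[
\|U_aF(x)-F_\hm(h)\|_Y\le L\big(|a\,\pi x-\pi h|+a^2\sqrt d\,\big).
\]
Now $\pi$ maps $B(H)$ onto the closed unit ball of $\R^d$, so (2) will follow from $\limsup a_n|\pi\xi_n|\le1$ a.s. This holds by Borel--Cantelli: $\pi\xi_n$ is a standard Gaussian vector, so for each $c>1$
\[
\P(a_n|\pi\xi_n|>c)\le n^{-c}\;\E\, e^{|\pi\xi_n|^2/(2c)}=O(n^{-c}).
\]

Functions of this form are dense in $L^2(\mu;Y)$, because simple functions are dense and a sequence in $X^*$ generates the Borel $\sigma$-algebra. Given a general $F$ and $\eta>0$, choose $G$ of the above form with $\|F-G\|_2<\eta$. By \eqref{cm}, $G_\hm\to F_\hm$ uniformly on bounded sets as $\eta\to0$, which proves (1). Next, $\|U_a(F-G)\|_Y\le U_a(\|F-G\|_Y)$ a.e. So \eqref{nelson} and Markov's inequality, with exponent $1+a_n^{-2}=1+2\log n$, give
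\[
\P\big(\|U_{a_n}(F-G)(\xi_n)\|_Y>e\eta\big)\le e^{-1-2\log n}\le n^{-2}.
\]
By Borel--Cantelli, \eqref{cm}, and statement (2) for $G$, the limit superior of the distance in (2) is a.s.\ at most $(e+\sqrt e)\eta$. Let $\eta\to0$ along a sequence.
\end{proof}

The next lemma contains everything we need to know about chaoses.

\begin{lem}\label{chaos}
Let $T=(T^i)_{i\le m}$ be a tuple of chaoses, and define $D_a$ as in Theorem \ref{main}. Then $T\in L^2(\mu;Y)$, and for $0<a<1$ and $h\in H$,
\[
U_aT=D_aT\quad\text{a.e.},\qquad T_\hm(ah)=D_aT_\hm(h).
\]
\end{lem}

\begin{proof}
It suffices to treat one chaos, of order $k$. Choose $\phi_j\in Y^*$ with $\|y\|_Y=\sup_j|\phi_j(y)|$ for all $y$, and let $f_N:=\max_{j\le N}|\phi_j\circ T|\in L^2(\mu)$. Since $U_a$ preserves order, \eqref{nelson} gives $a^kf_N\le U_af_N$. Taking $a=3^{-1/2}$, we obtain $\|f_N\|_4^2\le3^k\|f_N\|_2^2$. Fix $u$ so large that $p:=\mu(\|T\|_Y>u)$ satisfies $3^k\sqrt p\le\frac12$. Then
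\[
\|f_N\|_2^2\le u^2+\sqrt p\,\|f_N\|_4^2\le u^2+\tfrac12\|f_N\|_2^2,
\]
so $\|T\|_2^2\le2u^2$ by monotone convergence. The identity $U_aT=a^kT$ now follows by applying each $\phi_j$. Finally, $ax+\sqrt{1-a^2}\,y$ has law $\mu$ under $\mu\otimes\mu$, so Fubini's theorem gives $T_\hm(ah)=(U_aT)_\hm(h)=a^kT_\hm(h)$.
\end{proof}

\subsection{The lower bound in discrete time}

\begin{lem}\label{slepian}
Let $(g_j)$ be a centered Gaussian sequence with unit variances, and suppose that $\sup_{j>i}|\E g_ig_j|\to0$ as $i\to\infty$. Then $\limsup a_jg_j\ge1$ a.s.
\end{lem}

\begin{proof}
Fix $0<c<1$ and $0<\rho<1-c^2$, and let $Z_0,Z_1,\dots$ be independent standard Gaussians. For large $J$, Slepian's inequality applied to $(g_j)_{J<j\le2J}$ gives
\[
\P(a_jg_j\le c\text{ for all }j>J)\le\P\Big(a_{2J}\big(\sqrt\rho\,Z_0+\sqrt{1-\rho}\,\max_{1\le j\le J}Z_j\big)\le c\Big).
\]
The right side tends to zero, since $a_{2J}\max_{1\le j\le J}Z_j\to1$ in probability and $\sqrt{1-\rho}>c$. The left side is nondecreasing in $J$, so it vanishes for every $J$. Let $c\uparrow1$.
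\end{proof}

\begin{prop}\label{lower}
Let $T$ be a tuple of chaoses and $S$ a measure-preserving a.e.\ linear map. Let $v\in H$ be a unit vector with $\langle S^nv,v\rangle\to0$, and let $0\le\lambda\le1$. Then $T_\hm(\lambda v)$ is a limit point of the sequence $D_{a_n}T(S^nx)$ for a.e.\ $x$.
\end{prop}

\begin{proof}
The set of limit points is closed and $T_\hm$ is continuous, so we may assume $0<\lambda<1$. Put $n_j:=\lceil j^{1/\lambda^2}\rceil$. Then
\[
n_{j+1}-n_j\to\infty\qquad\text{and}\qquad a_{n_j}/a_j\to\lambda .
\]
Let $\xi_j:=S^{n_j}x$ and $g_j:=\langle\xi_j,v\rangle=\langle x,(S^*)^{n_j}v\rangle$. Since $SS^*=I$, we have $\E g_ig_j=\langle S^{n_j-n_i}v,v\rangle$ for $j\ge i$, so Lemma \ref{slepian} applies to $(g_j)$.

Apply Proposition \ref{upper} and Lemma \ref{chaos} to the tuple $F=(T,\langle\cdot,v\rangle)$. For a.e.\ $x$, they provide $h_j\in B(H)$ such that
\[
D_{a_j}T(\xi_j)-T_\hm(h_j)\to0\qquad\text{and}\qquad a_jg_j-\langle h_j,v\rangle\to0.
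\]
By Lemma \ref{slepian}, $\langle h_j,v\rangle\to1$ along a subsequence. Along it $\|h_j-v\|_H^2\le2-2\langle h_j,v\rangle\to0$, and therefore
\[
D_{a_{n_j}}T(S^{n_j}x)=D_{a_{n_j}/a_j}\,D_{a_j}T(\xi_j)\to D_\lambda T_\hm(v)=T_\hm(\lambda v).\qedhere
\]
\end{proof}

\subsection{Continuous parameter and contraction}

From now on we assume the hypotheses of Theorem \ref{main}. Let $S:=R_\theta$, where $\theta$ is as in (b) if that condition holds, and $\theta=1/2$ otherwise. The commutation relation and Lemma \ref{linear} give
\begin{equation}\label{commute}
T\circ S^n=Q_{\theta^n}\circ T\ \text{ a.e.},\qquad\qquad T_\hm\circ R_\e=Q_\e\circ T_\hm\ \text{ on }H.
\end{equation}

\begin{lem}\label{minimal}
Every $y\in K$ can be written as $T_\hm(h)$, where $h\in B(H)$ and $\langle S^nh,h\rangle\to0$.
\end{lem}

\begin{proof}
Under (b) there is nothing to prove, so assume (a). Let $h$ be a point of least norm in $T_\hm^{-1}(y)$. Such a point exists by Proposition \ref{upper}(1), and it lies in $B(H)$. By \eqref{commute}, $T_\hm\circ S^n=T_\hm\circ R_{\theta^n}$. Setting $w_n:=R_{\theta^n}(S^*)^nh\in B(H)$, we get for every $c\in\R$
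\[
T_\hm(h+cS^nh)=T_\hm\big(S^n((S^*)^nh+ch)\big)=T_\hm(w_n+cR_{\theta^n}h).
\]
Any subsequence has a further subsequence along which $S^nh\to u$ and $w_n\to w$ weakly, for some $u,w\in H$. By (a) and Proposition \ref{upper}(1), the display yields $T_\hm(h+cu)=T_\hm(w)$ for all $c$. So the whole line $h+\R u$ lies in $T_\hm^{-1}(y)$, and minimality forces $\langle u,h\rangle=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Discrete time.} Let $y_n:=D_{a_n}Q_{\theta^n}T(x)$, which equals $D_{a_n}T(S^nx)$ a.e. By Proposition \ref{upper} and Lemma \ref{chaos}, $K$ is compact and $\dist(y_n,K)\to0$ a.s. We claim that a.s.\ every point of $K$ is a limit point of $(y_n)$. This is clear if $K=\{T_\hm(0)\}$. Otherwise take any $y\in K$ other than $T_\hm(0)$, and choose $h\ne0$ as in Lemma \ref{minimal}. Proposition \ref{lower} with $v=h/\|h\|_H$ shows that both $y$ and $T_\hm(0)$ are a.s.\ limit points. The claim follows because $K$ is separable and the set of limit points is closed.

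\emph{Continuous parameter.} A strongly continuous semigroup has continuous orbits, and $C:=\sup_{\theta\le\sigma\le1}\|Q_\sigma\|$ is finite \cite[Section I.5]{EN00}. Moreover $Q_\sigma K\subset K$, by \eqref{commute} and $R_\sigma B(H)\subset B(H)$. Write a small $\e$ as $\sigma\theta^n$ with $\theta<\sigma\le1$. Then
\[
\gamma(\e)=D_{b(\e)}\,Q_\sigma y_n,\qquad b(\e):=\Big(\frac{\log n}{\log\log(1/\e)}\Big)^{1/2},\qquad \dist(Q_\sigma y_n,K)\le C\dist(y_n,K).
\]
As $\e\to0$ we have $b(\e)\to1$, so $D_{b(\e)}\to I$ in operator norm. Hence, almost surely, $\dist(\gamma(\e),K)\to0$ and $\gamma(\theta^n)-y_n\to0$. The set of cluster points of $\gamma$ at zero is therefore $K$.

\emph{Contraction.} For each fixed $\e$, the variable $Q_\e T=T\circ R_\e$ has the law of $T$, so $\gamma(\e)\in\mathcal M$ a.s. Since $\gamma$ is continuous and $\mathcal M$ is closed, a.s.\ this holds for all $\e$ at once. It follows that $K\subset\mathcal M$, and by continuity each point of $\Phi(K)$ is a cluster point of $\Phi\circ\gamma$. Conversely, suppose that $\Phi(\gamma(\e_j))\to z$ with $\e_j\to0$. Since $K$ is compact and $\dist(\gamma(\e_j),K)\to0$, a subsequence of $\gamma(\e_j)$ converges to some $y\in K$. Thus $z=\Phi(y)\in\Phi(K)$.
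\end{proof}

\appendix

\section{Measure-preserving linear maps}\label{app}

The following facts are well known \cite[Section 3.7]{Bog98}. We include a proof for completeness.

\begin{lem}\label{linear}
A measure-preserving a.e.\ linear map $R$ restricts to a bounded operator on $H$ with $RR^*=I$. For $g\in H$ one has $\langle Rx,g\rangle=\langle x,R^*g\rangle$ a.e., and for $F\in L^2(\mu;Y)$ one has $(F\circ R)_\hm=F_\hm\circ R$ on $H$.
\end{lem}

\begin{proof}
Let $R$ be linear on the full-measure subspace $E$, and let $h\in H$. By the Cameron--Martin theorem $E-h$ has full measure, so it meets $E$. Hence $h\in E$, and $R(x+h)=Rx+Rh$ a.e. Thus $R$ carries the translate of $\mu$ by $h$ to the translate of $\mu$ by $Rh$, and the latter is absolutely continuous because the former is. This shows that $Rh\in H$ and $(F\circ R)_\hm(h)=F_\hm(Rh)$.

Take $F=\langle\cdot,g\rangle$. By \eqref{cm}, $|\langle Rh,g\rangle|\le\sqrt e\,\|g\|_H$ for $h\in B(H)$, so $R$ is bounded on $H$. The functions $\langle Rx,g\rangle$ and $\langle x,R^*g\rangle$ have the same integral $\langle Rh,g\rangle$ against each Cameron--Martin density. These densities span a dense subspace of $L^2(\mu)$ \cite[Lemma 1.1.2]{Nua06}, so the two functions agree a.e. Comparing their $L^2$ norms gives $\|R^*g\|_H=\|g\|_H$ for all $g$, that is, $RR^*=I$.
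\end{proof}

\begin{thebibliography}{Nua06}

\bibitem[Arc95]{Arc95} M.~A. Arcones. On the law of the iterated logarithm for Gaussian processes. \emph{J. Theoret. Probab.} 8 (1995), 877--903.

\bibitem[AG93]{AG93} M.~A. Arcones and E. Gin\'e. On decoupling, series expansions, and tail behavior of chaos processes. \emph{J. Theoret. Probab.} 6 (1993), 101--122.

\bibitem[Bal86]{Bal86} P. Baldi. Large deviations and functional iterated logarithm law for diffusion processes. \emph{Probab. Theory Related Fields} 71 (1986), 435--453.

\bibitem[Bog98]{Bog98} V.~I. Bogachev. \emph{Gaussian Measures}. American Mathematical Society, 1998.

\bibitem[Bor84]{Bor84} C. Borell. On polynomial chaos and integrability. \emph{Probab. Math. Statist.} 3 (1984), 191--203.

\bibitem[EN00]{EN00} K.-J. Engel and R. Nagel. \emph{One-Parameter Semigroups for Linear Evolution Equations}. Springer, 2000.

\bibitem[Fin71]{Fin71} H. Finkelstein. The law of the iterated logarithm for empirical distributions. \emph{Ann. Math. Statist.} 42 (1971), 607--615.

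\bibitem[GK93]{GK93} V. Goodman and J. Kuelbs. Gaussian chaos and functional laws of the iterated logarithm for It\^o--Wiener integrals. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 29 (1993), 485--512.

\bibitem[Gut86]{Gut86} A. Gut. Law of the iterated logarithm for subsequences. \emph{Probab. Math. Statist.} 7 (1986), 27--58.

\bibitem[HW15]{HW15} M. Hairer and H. Weber. Large deviations for white-noise driven, nonlinear stochastic PDEs in two and three dimensions. \emph{Ann. Fac. Sci. Toulouse Math.} 24 (2015), 55--92.

\bibitem[Kue76]{Kue76} J. Kuelbs. A strong convergence theorem for Banach space valued random variables. \emph{Ann. Probab.} 4 (1976), 744--771.

\bibitem[Led90]{Led90} M. Ledoux. A note on large deviations for Wiener chaos. \emph{S\'eminaire de Probabilit\'es} 24 (1990), 1--14.

\bibitem[Mol26]{Mol26} E. Moldavskaya. Law of the iterated logarithm for weighted sums of functionals of long-memory Gaussian sequences. arXiv:2606.21006, 2026.

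\bibitem[MO86]{MO86} T. Mori and H. Oodaira. The law of the iterated logarithm for self-similar processes represented by multiple Wiener integrals. \emph{Probab. Theory Related Fields} 71 (1986), 367--391.

\bibitem[Nel73]{Nel73} E. Nelson. The free Markoff field. \emph{J. Funct. Anal.} 12 (1973), 211--227.

\bibitem[Nua06]{Nua06} D. Nualart. \emph{The Malliavin Calculus and Related Topics}. Second edition, Springer, 2006.

\bibitem[Par23]{Par23} S. Parekh. A nonlinear Strassen law for singular SPDEs. arXiv:2307.10889, 2023.

\bibitem[Pic67]{Pic67} J. Pickands III. Maxima of stationary Gaussian processes. \emph{Z. Wahrsch. Verw. Gebiete} 7 (1967), 190--223.

\bibitem[QX09]{QX09} Z. Qian and C. Xu. A large deviation principle for martingales over Brownian filtration. arXiv:0904.0547, 2009.

\bibitem[Sle62]{Sle62} D. Slepian. The one-sided barrier problem for Gaussian noise. \emph{Bell System Tech. J.} 41 (1962), 463--501.

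\bibitem[Str64]{Str64} V. Strassen. An invariance principle for the law of the iterated logarithm. \emph{Z. Wahrsch. Verw. Gebiete} 3 (1964), 211--226.

\end{thebibliography}

\end{document}
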